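\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mI}{\mathbb I}
\newcommand{\sL}{\mathscr L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D^{(\alpha)}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Heat kernel of supercritical SDEs by barriers]
{Heat kernel of supercritical nonlocal operators with unbounded drifts:
a proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2)$, and let $X$ solve
$\mathrm dX_t=b(t,X_t)\dif t+a(t,X_{t-})\dif L_t$, where $L$ is an isotropic
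$\alpha$-stable process, $a$ is bounded and uniformly elliptic, $b$ may be
unbounded, and both are H\"older in space of order larger than
$(1-\alpha)^+$. Menozzi and Zhang proved two-sided, fractional derivative and
logarithmic gradient estimates for the density of $X_t$. We give a short proof
of their full theorem. Two explicit multiples of the frozen kernel are a
supersolution and a subsolution, which gives both density bounds at once.
Both derivative bounds then follow from one estimate of a Taylor remainder.
There is no parametrix series, no chaining, and no case distinction on $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$, and let $L$ be the isotropic $\alpha$-stable process in
$\R^d$ with L\'evy measure $|z|^{-d-\alpha}\dif z$, so that
$\E\e^{i\zeta\cdot L_t}=\e^{-c_0t|\zeta|^\alpha}$ with $c_0=c_0(d,\alpha)$.
We study the equation
\begin{equation}\label{SDE}
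\mathrm dX_t=b(t,X_t)\dif t+a(t,X_{t-})\dif L_t .
\end{equation}
The coefficients are Borel functions on $\R_+\times\R^d$. We assume that there
are $\beta,\gamma\in((1-\alpha)^+,1]$ and $\kappa_0,\kappa_1\ge1$ with
\begin{gather}
|b(t,0)|\le\kappa_0,\qquad
|b(t,x)-b(t,y)|\le\kappa_0\big(|x-y|^\beta\vee|x-y|\big),
\tag{$\mathbf H^\beta_b$}\label{Hb}\\
\kappa_1^{-1}\mI\le (aa^*)(t,x)\le\kappa_1\mI,\qquad
|a(t,x)-a(t,y)|\le\kappa_1|x-y|^\gamma .
\tag{$\mathbf H^\gamma_a$}\label{Ha}
\end{gather}
As recalled in \cite{MZ}, the equation is then weakly well posed
(see \cite{CZZ}). We write $X_{s,t}(x)$ for the solution issued from $x$ at
time $s$, and $P_{s,t}f(x):=\E f(X_{s,t}(x))$. Put
$\delta^{(2)}_f(x;z):=f(x+z)+f(x-z)-2f(x)$. The generator is
\[
\sL_sf(x)=\cL^x_sf(x)+b(s,x)\cdot\nabla f(x),\qquad
\cL^\xi_sf(x):=\frac12\int_{\R^d}\delta^{(2)}_f(x;z)
\frac{\kappa(s,\xi,z)}{|z|^{d+\alpha}}\dif z,
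\]
where
$\kappa(s,\xi,z):=|\det a(s,\xi)|^{-1}\big(|z|/|a^{-1}(s,\xi)z|\big)^{d+\alpha}$.
This function is even in $z$ and depends on $a$ only through $aa^*$.
By \eqref{Ha},
\begin{equation}\label{kappa}
C^{-1}\le\kappa\le C,\qquad
|\kappa(s,x,z)-\kappa(s,y,z)|\le C\big(1\wedge|x-y|^\gamma\big).
\end{equation}
For $\alpha<1$ the drift is the term of highest order in $\sL_s$. This is the
\emph{supercritical} case.

\smallskip

Density estimates for \eqref{SDE} are usually obtained from Levi's parametrix
expansion. See Kolokoltsov \cite{Ko} for Lipschitz coefficients, Chen and Zhang
\cite{CZ} for H\"older jump kernels, and Knopova and Kulik \cite{KK} and Kulik
\cite{Ku} for bounded drifts in the supercritical case. When the drift is
unbounded or supercritical, the coefficients are frozen along a flow of $b$,
regularized if necessary \cite{DM,KK,Ku,KKS,MPZ}. In this way Menozzi and Zhang
\cite{MZ} proved Theorem \ref{Main} below. Later works on related equations,
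such as \cite{Fi,LRW}, also rely on parametrix or Duhamel expansions of the
density. On the analytic side, differentiability under the condition
$\alpha+\beta>1$ goes back to Silvestre \cite{Si}, and Schauder estimates are
proved in \cite{CMP,LZ}. These are bounds in uniform norms, whereas
Theorem \ref{Main} compares derivatives with the kernel itself at each point.

\smallskip

In \cite{MZ} the upper bound comes from summing the parametrix series. The
lower bound needs in addition an exit time estimate, the L\'evy system and a
chaining argument. The fractional derivative is controlled through H\"older
estimates on the series. The gradient is treated by two different methods
according as $\alpha\ge1$ or $\alpha<1$, and the second one starts from the
gradient bound of \cite{WXZ}. We replace these steps by two computations.

\smallskip

Here is the idea of the first. Let $G$ be the kernel frozen along a backward
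flow line $\xi$ ending at $(t,y)$. The defect $(\partial_r+\sL_r)G$ is bounded
by $G$ times an integrable function of time, except for one term. That term
comes from the jumps leading from $x$ to the vicinity of $\xi_r$, and it
carries the factor $\kappa(r,x,z)-\kappa(r,\xi_r,z)$. If $G$ is multiplied by a
function $h$ which is close to $1$ near $\xi_r$, the factor becomes
\[
\kappa(r,x,z)-h\,\kappa(r,\xi_r,z).
\]
By \eqref{kappa}, this has a \emph{sign} when $h$ behaves like
$\exp\{\pm A(1\wedge|x-\xi_r|^{\gamma_0})\}$, with $A$ large and
$\gamma_0\le\gamma$. So the bad term can be dropped, and we get a
supersolution and a subsolution, both comparable to $G$.

The second computation concerns a positive solution $u(s,\cdot)=P_{s,t}f$.
We measure its first order Taylor remainder relative to $u$ itself. The
resulting number $M$ controls both derivatives that we need. One Duhamel
formula, on a short initial part of $[s,t]$, gives $M\le C+M/2$.

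\smallskip

Several ingredients are borrowed. The frozen kernel and the regularized flow
are those of \cite{MZ}. The subordination argument in Lemma \ref{Ldens} comes
from \cite{Be,BJ}, as in \cite{MZ}. Freezing along the forward flow and
absorbing the error is the scheme used for Schauder estimates in \cite{CMP}.
Using the lower bound to dominate a frozen kernel by the true semigroup is an
idea of \cite[Section 4.2]{MZ}. Comparison with barriers is classical. What we
believe to be new is the pair of barriers \eqref{W}, and the reduction of all
derivative bounds to the single quantity \eqref{M}.

\smallskip

To state the result, let $b_\eps(t,\cdot)$ be the convolution of $b(t,\cdot)$
with $\eps^{-d}\psi(\cdot/\eps)$, where $\psi$ is a smooth probability density
supported in the unit ball. By \eqref{Hb},
$\|\nabla b_\eps\|_\infty\le C(\eps^{\beta-1}+1)$. Since $\alpha+\beta>1$, the
vector field of the equation
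\begin{equation}\label{ODE}
\partial_r\theta_{s,r}(x)=b_{|r-s|^{1/\alpha}}(r,\theta_{s,r}(x)),\quad r\ge0,
\qquad\theta_{s,s}(x)=x,
\end{equation}
has a Lipschitz constant that is locally integrable in $r$. Hence \eqref{ODE}
has a unique solution, forward and backward in time, and it is continuous
in $x$. Set
\[
\Theta:=(\kappa_0,\kappa_1,d,\alpha,\beta,\gamma),\qquad
|\cD f|(x):=\int_{\R^d}\frac{|\delta^{(2)}_f(x;z)|}{|z|^{d+\alpha}}\dif z .
\]
Given a horizon $T>0$, the constants implicit in $\lesssim$, $\asymp$ and
$O(\cdot)$ depend on $T$ and $\Theta$ only.

\begin{theorem}[{\cite[Theorem 1.1]{MZ}}]\label{Main}
Assume \eqref{Hb} and \eqref{Ha}. For $0\le s<t$, the variable $X_{s,t}(x)$ has
a density $p(s,x,t,y)$ which is continuous in $(x,y)$. For all $t,x,y$ and
almost every $s\in[0,t)$,
\begin{equation}\label{Kolm}
\partial_sp(s,x,t,y)+\sL_sp(s,\cdot,t,y)(x)=0,
\end{equation}
and $p(s,x,t,y)\dif y$ tends weakly to the Dirac mass at $x$ as $s\uparrow t$.
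Moreover, for every $T>0$, all $0\le s<t\le T$ and all $x,y\in\R^d$:
\begin{enumerate}[\rm(i)]
\item {\bf(Two-sided estimate)}
\[
p(s,x,t,y)\asymp(t-s)\big((t-s)^{1/\alpha}+|\theta_{s,t}(x)-y|\big)^{-d-\alpha}.
\]
\item {\bf(Fractional derivative estimate)}
\[
|\cD p(s,\cdot,t,y)|(x)\lesssim
\big((t-s)^{1/\alpha}+|\theta_{s,t}(x)-y|\big)^{-d-\alpha}.
\]
\item {\bf(Gradient estimate in $x$)}
\[
|\nabla_x\log p(s,x,t,y)|\lesssim(t-s)^{-1/\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv text of \cite{MZ}, equation \eqref{Kolm} is printed as
$\partial_sp=\sL_sp$. This is a sign misprint: the proofs there use
\eqref{Kolm}.
\end{remark}

\begin{remark}
Besides It\^o's formula and the existence of a weak solution, we quote two
classical facts. One is the size \eqref{BG} of the isotropic stable density.
The other is Kolmogorov's equation \eqref{Kun} for smooth coefficients and
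bounded jumps, which is used only qualitatively. No lemma of \cite{MZ}, and no
Schauder or gradient estimate, is assumed.
\end{remark}

Section \ref{S2} collects elementary tools. In Section \ref{S3} we build the
barriers and prove (i), directly for H\"older coefficients. Section \ref{S4}
gives the derivative bounds for smooth coefficients, and Section \ref{S5}
removes the smoothness.

\section{Preliminaries}\label{S2}

From now on $T$ is fixed and \eqref{Hb}, \eqref{Ha} are in force. Integrals
without a domain are over $\R^d$.

\subsection{Weights}
For $\tau>0$ and $w\in\R^d$ let
\[
\rho_\tau(w):=(\tau^{2/\alpha}+|w|^2)^{1/2},\qquad
\phi_\tau(w):=\tau\rho_\tau(w)^{-d-\alpha}.
\]
Since $\rho_\tau$ is $1$-Lipschitz and $\rho_\tau\ge\tau^{1/\alpha}$,
\begin{equation}\label{slow}
\rho_\tau(w+z)\asymp\rho_\tau(w)\quad\text{if }
|z|\le\tfrac12\rho_\tau(w)\text{ or }|z|\le2\tau^{1/\alpha}.
\end{equation}
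By scaling,
\begin{equation}\label{mom}
\int\rho_\tau(w)^\mu\phi_\tau(w)\dif w\asymp\tau^{\mu/\alpha},
\qquad 0\le\mu\le\alpha/2 .
\end{equation}
Using \eqref{slow} where $|z|\le\frac12\rho_\tau(w)$, and \eqref{mom} with
$\mu=0$ elsewhere, we get
\begin{equation}\label{tail}
\int_{|z|>\tau^{1/\alpha}}\frac{\phi_\tau(w+z)}{|z|^{d+\alpha}}\dif z
\lesssim\tau^{-1}\phi_\tau(w)+\rho_\tau(w)^{-d-\alpha}=2\tau^{-1}\phi_\tau(w).
\end{equation}

\subsection{ODE flow}
By \eqref{Hb} and \eqref{ODE}, for $s\in[0,T]$, almost every $r\in[0,T]$ and
all $w$,
\begin{equation}\label{drift}
|b(r,\theta_{s,r}(x)+w)-\partial_r\theta_{s,r}(x)|
\lesssim\rho_{|r-s|}(w)^\beta+\rho_{|r-s|}(w).
\end{equation}
Linear growth and Gronwall's inequality give
\begin{equation}\label{growth}
|\theta_{s,r}(x)-x|\lesssim(1+|x|)|r-s|.
\end{equation}

\begin{lemma}\label{Lflow}
For $0\le s<t\le T$, $r\in[s,t]$ and $x,y\in\R^d$,
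\[
\rho_{t-s}\big(\theta_{s,r}(x)-\theta_{t,r}(y)\big)\asymp
\rho_{t-s}\big(x-\theta_{t,s}(y)\big).
\]
\end{lemma}

\begin{proof}
Call the left side $N(r)$, and let $\ell=(t-s)^{1/\alpha}\le N(r)$. Compare the
velocities of both curves with $b(r,\theta_{s,r}(x))$ by \eqref{drift}. This
gives $|N'|\lesssim N^\beta+N\le(\ell^{\beta-1}+1)N$. Hence
$|\log N(r)-\log N(s)|\lesssim\ell^{\alpha+\beta-1}+\ell^\alpha\lesssim1$.
\end{proof}

\subsection{Density estimate}

\begin{lemma}\label{Ldens}
Let $\sigma$ be a measurable matrix function on $[s,s+\tau]$ with
$\kappa_1^{-1}\mI\le\sigma\sigma^*\le\kappa_1\mI$. Then
$\int_s^{s+\tau}\sigma(r)\dif L_r$ has a smooth density $G$, with Fourier
transform $\exp\{-c_0\int_s^{s+\tau}|\sigma^*(r)\zeta|^\alpha\dif r\}$, and
\[
G\asymp\phi_\tau,\qquad|\nabla^jG|\lesssim\rho_\tau^{-j}\phi_\tau\quad(j=1,2).
\]
\end{lemma}

\begin{proof}
Realize $L$ as a Brownian motion time-changed by an independent
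$\alpha/2$-stable subordinator $S$, and put $\Sigma=S_{s+\tau}-S_s$. Given $S$,
the integral is a centred Gaussian vector. Its covariance
$\int_s^{s+\tau}\sigma\sigma^*\dif S$ lies between $\kappa_1^{-1}\Sigma\,\mI$
and $\kappa_1\Sigma\,\mI$. Therefore, for $j=0,1,2$,
\[
G(w)\gtrsim\E\big[\Sigma^{-d/2}\e^{-\kappa_1|w|^2/(2\Sigma)}\big],\qquad
|\nabla^jG(w)|\lesssim
\E\big[\Sigma^{-(d+j)/2}\e^{-|w|^2/(4\kappa_1\Sigma)}\big].
\]
For every $n\ge1$, the left side of the next formula is the density of an
isotropic $\alpha$-stable process in $\R^n$ at time $\tau$. Its size is given
by the classical estimate of Blumenthal and Getoor \cite{BG}:
\begin{equation}\label{BG}
\E\big[(2\pi\Sigma)^{-n/2}\e^{-|x|^2/(2\Sigma)}\big]
\asymp\tau(\tau^{1/\alpha}+|x|)^{-n-\alpha},\qquad x\in\R^n,
\end{equation}
with constants depending also on $n$. Apply this with $n=d,\,d+1,\,d+2$.
\end{proof}

\subsection{It\^o's formula and smooth coefficients}
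Call a function $W$ on $[s,t]\times\R^d$ \emph{regular} if $W$, $\nabla W$ and
$\nabla^2W$ are bounded and Lipschitz in $(r,x)$. Then $\partial_rW(r,x)$ exists
for all $x$ when $r$ is outside a null set. Let $X$ be a weak solution of
\eqref{SDE} started at time $s$. By It\^o's formula, applied to time
mollifications of $W$,
\begin{equation}\label{Ito}
W(r,X_r)-\int_s^r(\partial_v+\sL_v)W(v,X_v)\dif v
\quad\text{is a local martingale.}
\end{equation}

In Section \ref{S4} we shall temporarily assume that
\begin{equation}\label{smooth}
a,b\in C_b^\infty(\R_+\times\R^d).
\end{equation}
The following fact is standard. We include the reduction to the textbook case.

\begin{lemma}\label{Lsmooth}
Under \eqref{smooth}, let $f\in C_b^\infty(\R^d)$. Then $u(s,x)=P_{s,t}f(x)$ is
regular on $[0,t]\times\R^d$, and $u(s)=f+\int_s^t\sL_ru(r)\dif r$.
\end{lemma}

\begin{proof}
Take a radial $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near $0$. Let
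$Q_{s,t}$ and $\sL'_s$ be the transition operators and the generator of
\eqref{SDE} when the L\'evy measure is replaced by
$\chi(z)|z|^{-d-\alpha}\dif z$. The jumps are now bounded, so the solution is
smooth in its starting point and its derivatives have bounded moments of all
orders. This gives the classical statement \cite[Chapters 3 and 4]{Kun} that,
for all $k$ and $s\le t\le T$,
\begin{equation}\label{Kun}
\|Q_{s,t}f\|_{C^k_b}\le C_k\|f\|_{C^k_b},\qquad
Q_{s,t}f=f+\int_s^t\sL'_rQ_{r,t}f\dif r,
\end{equation}
where $C_k$ depends on the derivatives of $a$ and $b$. The operator
\[
J_rf(x):=(\sL_r-\sL'_r)f(x)=\int\big(f(x+z)-f(x)\big)
\big(1-\chi(a^{-1}(r,x)z)\big)\frac{\kappa(r,x,z)}{|z|^{d+\alpha}}\dif z
\]
is bounded on each $C^k_b$, uniformly in $r$. So Picard iteration solves
$u(s)=Q_{s,t}f+\int_s^tQ_{s,r}J_ru(r)\dif r$, with $u(s)$ bounded in each
$C_b^k$. By \eqref{Kun} and Fubini's theorem,
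$u(s)=f+\int_s^t\sL_ru(r)\dif r$. Thus $u$ is regular, and \eqref{Ito} shows
that $u(s)=P_{s,t}f$.
\end{proof}

\section{Heat kernel of nonlocal operators with H\"older coefficients}\label{S3}

\subsection{Two barriers}
Let
\[
\gamma_0:=\gamma\wedge(\alpha+\beta-1)\wedge\frac\alpha2,\qquad
m_\tau:=\frac{\rho_\tau^{\gamma_0}}{1+\rho_\tau^{\gamma_0}} .
\]
We have $1\wedge|w|^\gamma\le2m_\tau(w)$. By \eqref{kappa} we can therefore fix
$A=A(\Theta)>0$ such that, for all values of the variables,
\begin{equation}\label{A}
\e^{-Am_\tau(w)}\le\frac{\kappa(r,\xi+w,z)}{\kappa(r,\xi,z)}\le\e^{Am_\tau(w)}.
\end{equation}

Fix $t\in(0,T]$, $y\in\R^d$ and $\eps\in(0,1]$, and let $g_\eps$ be the density
of $L_\eps$. For $r\in[0,t]$ put
\[
\xi_r:=\theta_{t,r}(y),\qquad\tau:=t-r+\eps,
\]
and let $G_r=G_r^{\eps,y}$ be the density of
$\int_r^ta(v,\xi_v)\dif L_v+L_{t+\eps}-L_t$. Lemma \ref{Ldens} applies to $G_r$
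with this $\tau$. From the Fourier transform we see that
\begin{equation}\label{frozen}
\partial_rG_r=-\cL_r^{\xi_r}G_r\quad\text{for a.e. }r,\qquad G_t=g_\eps .
\end{equation}
For $B>0$ define the regular functions
\begin{equation}\label{W}
W^\pm(r,x):=G_r(x-\xi_r)
\exp\big\{\pm Am_\tau(x-\xi_r)\pm B\tau^{\gamma_0/\alpha}\big\}.
\end{equation}

\begin{lemma}\label{Lbar}
There is $B=B(T,\Theta)$ such that, for almost every $r\in[0,t]$ and all $x$,
\[
(\partial_r+\sL_r)W^+(r,x)\le0\le(\partial_r+\sL_r)W^-(r,x).
\]
\end{lemma}

\begin{proof}
Fix a sign, and write $h=\e^{\pm Am_\tau}$ and $G=G_r$. Then $h\asymp1$, and
differentiation gives
\begin{equation}\label{h}
\begin{gathered}
|\nabla^j(h-1)|\lesssim(1\wedge\rho_\tau^{\gamma_0})\rho_\tau^{-j}
\quad(j=0,1,2),\\
|\partial_rh|\lesssim\rho_\tau^{\gamma_0-2}\tau^{2/\alpha-1}
\le\tau^{\gamma_0/\alpha-1}.
\end{gathered}
\end{equation}
Fix $x$, and abbreviate $w=x-\xi_r$, $\rho=\rho_\tau(w)$, $\phi=\phi_\tau(w)$ and
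$\Lambda=\tau^{\gamma_0/\alpha-1}$. Note that
\begin{equation}\label{Lam}
\rho^{\gamma_0-\alpha}\le\Lambda,\qquad
\rho^{\beta-1}+1\lesssim\Lambda,\qquad
\tau^{\gamma_0/\alpha}\rho^{-d-\alpha}=\Lambda\phi .
\end{equation}
By \eqref{frozen}, applying $\partial_r+\sL_r$ to $(Gh)(x-\xi_r)$ gives
$I_1+I_2+I_3$, where
\begin{align*}
I_1&:=G(w)\partial_rh(w)+\big(b(r,x)-\dot\xi_r\big)\cdot\nabla(Gh)(w),\\
I_2&:=\cL^x_r\big(G(h-1)\big)(w),\\
I_3&:=\cL_r^xG(w)-h(w)\cL_r^{\xi_r}G(w).
\end{align*}

For $I_1$, Lemma \ref{Ldens}, \eqref{drift}, \eqref{h} and \eqref{Lam} give
\[
|I_1|\lesssim\Lambda\phi+(\rho^\beta+\rho)\rho^{-1}\phi\lesssim\Lambda\phi .
\]

For the other two terms we separate the long jumps. Let $k$ be bounded and
even, let $\mu\in\{0,\gamma_0\}$, and suppose that
$|\nabla^jF|\lesssim\rho_\tau^{\mu-j}\phi_\tau$ on $\R^d$ for $j=0,2$. Then
\begin{equation}\label{split}
\frac12\int\delta^{(2)}_F(w;z)\frac{k(z)\dif z}{|z|^{d+\alpha}}
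=\int_{|z|>\rho/2}F(w+z)\frac{k(z)\dif z}{|z|^{d+\alpha}}
+O\big(\|k\|_\infty\rho^{\mu-\alpha}\phi\big).
\end{equation}
Indeed, for $|z|\le\rho/2$ we have
$|\delta^{(2)}_F(w;z)|\lesssim|z|^2\rho^{\mu-2}\phi$ by \eqref{slow}. Also
$|F(w)|\int_{|z|>\rho/2}|z|^{-d-\alpha}\dif z\lesssim\rho^{\mu-\alpha}\phi$.

For $I_2$, take $F=G(h-1)$, $\mu=\gamma_0$ and $k=\kappa(r,x,\cdot)$.
By \eqref{mom} and \eqref{Lam},
\[
|I_2|\lesssim\rho^{-d-\alpha}\int\rho_\tau(z)^{\gamma_0}\phi_\tau(z)\dif z
+\rho^{\gamma_0-\alpha}\phi\lesssim\Lambda\phi .
\]

For $I_3$, take $F=G$, $\mu=0$ and
$k(z)=\kappa(r,x,z)-h(w)\kappa(r,\xi_r,z)$. By \eqref{kappa} and \eqref{h},
$\|k\|_\infty\lesssim\rho^{\gamma_0}$. By \eqref{A}, $\pm k\le0$. Since $G>0$,
the integral on the right of \eqref{split} has the sign of $k$. Hence
\[
\pm I_3\le C\rho^{\gamma_0-\alpha}\phi\le C\Lambda\phi .
\]

Altogether $\pm(I_1+I_2+I_3)\le C_1\Lambda\,(Gh)(w)$ with $C_1=C_1(T,\Theta)$.
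As $\partial_r\tau^{\gamma_0/\alpha}=-\frac{\gamma_0}\alpha\Lambda$, we obtain
\[
\pm(\partial_r+\sL_r)W^\pm\le\big(C_1-\tfrac{\gamma_0}{\alpha}B\big)\Lambda W^\pm .
\]
Take $B=\alpha C_1/\gamma_0$.
\end{proof}

\subsection{Two-sided estimate}

\begin{theorem}\label{Ttwo}
Let $0\le s<t\le T$, and let $X$ be a weak solution of \eqref{SDE} with $X_s=x$.
Put $p_\eps(y):=\E g_\eps(X_t-y)$. Then $p_\eps\lesssim(t-s)^{-d/\alpha}$ for
$\eps\in(0,1]$, and the limit $p(s,x,t,y):=\lim_{\eps\to0}p_\eps(y)$ exists for
every $y$. It is a continuous density of $X_t$, and
\begin{equation}\label{two}
p(s,x,t,y)\asymp\phi_{t-s}\big(x-\theta_{t,s}(y)\big)
\asymp\phi_{t-s}\big(\theta_{s,t}(x)-y\big).
\end{equation}
Moreover, for $f\in C_b^1(\R^d)$,
\begin{equation}\label{init}
|\E f(X_t)-f(x)|\lesssim\|f\|_{C_b^1}(1+|x|)(t-s)^{\gamma_0/\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{Lbar} and \eqref{Ito}, the bounded processes $W^+(r,X_r)$ and
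$W^-(r,X_r)$ are a supermartingale and a submartingale respectively. Since
$W^-(t,\cdot)\le g_\eps(\cdot-y)\le W^+(t,\cdot)$,
\begin{equation}\label{sand}
\E W^-(r,X_r)\le p_\eps(y)\le\E W^+(r,X_r),\qquad r\in[s,t].
\end{equation}
Taking $r=s$ gives
\begin{equation}\label{twoeps}
p_\eps(y)\asymp\phi_{t-s+\eps}\big(x-\theta_{t,s}(y)\big)\le(t-s)^{-d/\alpha}.
\end{equation}
The measures $p_\eps(y)\dif y$ tend weakly to the law of $X_t$. So this law has
a density bounded by $C(t-s)^{-d/\alpha}$. The same holds with any $r\in(s,t)$
in place of $t$.

For such $r$, and for $\eps\in[0,1]$, put
$q_{\eps,r}(y):=\E G_r^{\eps,y}(X_r-\theta_{t,r}(y))$. By Fourier inversion and
dominated convergence, this is continuous in $(\eps,y)\in[0,1]\times\R^d$. For
$\eps>0$ it lies between the outer terms of \eqref{sand}. Also
$(W^+-W^-)(r,\xi_r+\cdot)\lesssim\rho_\tau^{\gamma_0}\phi_\tau$. The bound on the
density of $X_r$ and \eqref{mom} therefore give
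\[
\sup_y|p_\eps(y)-q_{\eps,r}(y)|\lesssim
(r-s)^{-d/\alpha}(t-r+\eps)^{\gamma_0/\alpha}.
\]
Let $\eps\to0$ and then $r\uparrow t$. We find that $\limsup_\eps p_\eps$ and
$\liminf_\eps p_\eps$ are both the uniform limit of the continuous functions
$q_{0,r}$. So $p$ exists and is continuous in $y$. By bounded convergence it is
a density of $X_t$. Now \eqref{two} follows from \eqref{twoeps} and
Lemma \ref{Lflow} with $r=t$.

Finally, by \eqref{two} and \eqref{mom},
\[
|\E f(X_t)-f(\theta_{s,t}(x))|\lesssim
\|f\|_{C_b^1}\int|w|^{\gamma_0}\phi_{t-s}(w)\dif w
\lesssim\|f\|_{C_b^1}(t-s)^{\gamma_0/\alpha}.
\]
Together with \eqref{growth}, this proves \eqref{init}.
\end{proof}

\section{A priori gradient estimates}\label{S4}

Let $\eta:=\beta\wedge\gamma$. Since $\eta>(1-\alpha)^+$, we can fix
$\nu=\nu(\Theta)$ with
\[
1\vee\alpha<\nu<2\wedge(\alpha+\eta).
\]
Denote the Taylor remainder of a differentiable function $f$ by
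\[
R_f(x;z):=f(x+z)-f(x)-z\cdot\nabla f(x),
\]
so that $\delta_f^{(2)}(x;z)=R_f(x;z)+R_f(x;-z)$.

\begin{theorem}\label{Tgrad}
Assume \eqref{smooth}. Let $t\le T$, $0\le f\in C_b^\infty(\R^d)$ and
$u(s,x)=P_{s,t}f(x)$. For $s\in[0,t)$, $x\in\R^d$ and $\ell=(t-s)^{1/\alpha}$,
\begin{gather}
|R_{u(s)}(x;z)|\lesssim(|z|/\ell)^\nu u(s,x)\quad\text{if }|z|\le\ell,
\label{G1}\\
\ell|\nabla u(s,x)|+\ell^\alpha|\cD u(s)|(x)\lesssim u(s,x).\label{G2}
\end{gather}
The constants do not depend on $f$ or on the norms in \eqref{smooth}.
\end{theorem}

We first record three consequences of the two-sided estimate.

\begin{lemma}
In the setting of Theorem \ref{Tgrad}, let $v(r,w):=u(r,\theta_{s,r}(x)+w)$. Then
\begin{gather}
v(r,w)\lesssim u(s,x)\quad\text{if }s\le r\le\tfrac{s+t}2,\ |w|\le2\ell,
\label{H1}\\
\int\phi_{r-s}(w)v(r,w)\dif w\lesssim u(s,x)\quad\text{if }s<r\le t,\label{H2}\\
\int_{|z|>\ell}\frac{u(s,x+z)}{|z|^{d+\alpha}}\dif z\lesssim\ell^{-\alpha}u(s,x).
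\label{H3}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{H1} we have $t-r\asymp t-s$. So \eqref{two}, \eqref{slow} and
Lemma \ref{Lflow} give
\[
p(r,\theta_{s,r}(x)+w,t,y)\asymp
\phi_{t-s}\big(\theta_{s,r}(x)-\theta_{t,r}(y)\big)\asymp p(s,x,t,y).
\]
Integrate this against $f(y)\dif y$. In the same way, \eqref{H3} follows from
\eqref{tail} and $p(s,x+z,t,y)\asymp\phi_{t-s}(x-\theta_{t,s}(y)+z)$. For
\eqref{H2}, Lemma \ref{Lsmooth} and \eqref{Ito} give
$u(s,x)=\E u(r,X_{s,r}(x))$, and we apply the lower bound in \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgrad}]
Replacing $f$ by $f+c$ and letting $c\downarrow0$ at the end, we may assume
$\inf f>0$. Define
\begin{equation}\label{M}
M:=\sup\bigg\{\frac{(t-s)^{\nu/\alpha}\,|R_{u(s)}(x;z)|}{|z|^\nu\,u(s,x)}:\
0\le s<t,\ x\in\R^d,\ 0<|z|\le(t-s)^{1/\alpha}\bigg\}.
\end{equation}
This is finite, because $\nabla^2u$ is bounded, $u\ge\inf f$ and $\nu<2$.

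\smallskip
\emph{(Step 1: $M$ controls the derivatives.)}
For $|z|=\ell$, by \eqref{H1} with $r=s$,
\[
|z\cdot\nabla u(s,x)|\le u(s,x+z)+u(s,x)+|R_{u(s)}(x;z)|\lesssim(1+M)u(s,x).
\]
In the integral defining $|\cD u(s)|(x)$, use \eqref{M} and $\nu>\alpha$ for
$|z|\le\ell$, and \eqref{H3} for $|z|>\ell$. We get, for all $s<t$ and $x$,
\begin{equation}\label{interp}
\ell|\nabla u(s,x)|+\ell^\alpha|\cD u(s)|(x)\lesssim(1+M)u(s,x).
\end{equation}
It remains to prove that $M\lesssim1$.

\smallskip
\emph{(Step 2: freezing.)}
Fix $(s,x)$, and let $s':=s+\lambda(t-s)$, where $\lambda\in(0,\frac12]$ will be
chosen later. The implicit constants below do not depend on $\lambda$. For
$r\in(s,s']$, we now let $\xi_r:=\theta_{s,r}(x)$, and we let $G_r$ be the
density of $Z_r:=\int_s^ra(r',\xi_{r'})\dif L_{r'}$. Write $\rho=\rho_{r-s}(w)$.

By Lemma \ref{Lsmooth}, the regular function $v(r,w)=u(r,\xi_r+w)$ solves
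$(\partial_r+\cL_r^{\xi_r})v=-F$, where
\[
F(r,w):=\big(\cL_r^{\xi_r+w}-\cL_r^{\xi_r}\big)v(r,\cdot)(w)
+\big(b(r,\xi_r+w)-\dot\xi_r\big)\cdot\nabla v(r,w)
\]
is bounded. It\^o's formula for $v(r,z+Z_r)$ yields
\begin{equation}\label{Duh}
u(s,x+z)=\int G_{s'}(w-z)v(s',w)\dif w
+\int_s^{s'}\!\!\int G_r(w-z)F(r,w)\dif w\dif r .
\end{equation}
Apply \eqref{interp} at time $r$, where $t-r\asymp t-s$. With \eqref{kappa} and
\eqref{drift}, this gives
\begin{equation}\label{F}
\begin{split}
|F(r,w)|&\lesssim(1+M)\big[\rho^\gamma\ell^{-\alpha}
+(\rho^\beta+\rho)\ell^{-1}\big]v(r,w)\\
&\lesssim(1+M)\,\ell^{-\alpha}\big[(\rho/\ell)^\eta+\rho/\ell\big]v(r,w).
\end{split}
\end{equation}
In the second line we used $\beta,\gamma\in[\eta,1]$ and
$\ell^\gamma+\ell^{\alpha+\beta-1}+\ell^\alpha\lesssim1$.

Define the vector
\[
D:=-\int\nabla G_{s'}(w)v(s',w)\dif w
-\int_s^{s'}\!\!\int\nabla G_r(w)F(r,w)\dif w\dif r .
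\]
The integrals converge absolutely. Indeed, $v$ is bounded, so by \eqref{F} and
Lemma \ref{Ldens} the quantity $\int|\nabla G_r||F|\dif w$ is at most a multiple
of $(r-s)^{(\eta-1)/\alpha}+1$. This is integrable since $\alpha+\eta>1$.
By \eqref{Duh},
\begin{equation}\label{Duh2}
\begin{split}
u(s,x+z)-u(s,x)-z\cdot D&=\int R_{G_{s'}}(w;-z)v(s',w)\dif w\\
&\quad+\int_s^{s'}\!\!\int R_{G_r}(w;-z)F(r,w)\dif w\dif r .
\end{split}
\end{equation}

\smallskip
\emph{(Step 3: the remainder of the frozen kernel.)}
Let $|z|\le\ell$. We claim that
\begin{equation}\label{RG}
|R_{G_r}(w;-z)|\lesssim(|z|/\rho)^\nu K_r(w),\qquad
K_r(w):=\phi_{r-s}(w)+\mathbf 1_{\{|w|\le2\ell\}}G_r(w-z).
\end{equation}
If $|z|\le\rho/2$, then Taylor's formula, Lemma \ref{Ldens} and \eqref{slow}
bound the left side by $C(|z|/\rho)^2\phi_{r-s}(w)$, and $\nu<2$. If
$|z|>\rho/2$, then $|w|\le\rho\le2\ell$. In this case the left side is at most
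$G_r(w-z)+C(1+|z|/\rho)\phi_{r-s}(w)$, and
$1+|z|/\rho\lesssim(|z|/\rho)^\nu$ since $\nu>1$. This proves \eqref{RG}.

By \eqref{H2}, \eqref{H1} and $\int G_r=1$, we also have
\begin{equation}\label{K}
\int K_r(w)v(r,w)\dif w\lesssim u(s,x).
\end{equation}

\smallskip
\emph{(Step 4: absorption.)}
Put $\sigma_r:=(r-s)^{1/\alpha}/\ell$. Then $\sigma_r\le1\wedge(\rho/\ell)$ and
$\sigma_{s'}=\lambda^{1/\alpha}$. Since $\eta\le1<\nu$,
\[
(|z|/\rho)^\nu\le(|z|/\ell)^\nu\sigma_r^{-\nu},\qquad
(|z|/\rho)^\nu\big[(\rho/\ell)^\eta+\rho/\ell\big]
\le2(|z|/\ell)^\nu\sigma_r^{\eta-\nu}.
\]
Insert \eqref{F}, \eqref{RG} and \eqref{K} into \eqref{Duh2}. Using
$\nu-\eta<\alpha$, we find for $0<|z|\le\ell$ that
\begin{align*}
\frac{|u(s,x+z)-u(s,x)-z\cdot D|}{(|z|/\ell)^\nu\,u(s,x)}
&\lesssim\lambda^{-\nu/\alpha}
+(1+M)\,\ell^{-\alpha}\int_s^{s'}\sigma_r^{\eta-\nu}\dif r\\
&\lesssim\lambda^{-\nu/\alpha}+(1+M)\lambda^{(\alpha+\eta-\nu)/\alpha}.
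\end{align*}
As $\nu>1$, this forces $D=\nabla u(s,x)$. Taking the supremum over $s,x,z$
gives
\[
M\le C\lambda^{-\nu/\alpha}+C\lambda^{(\alpha+\eta-\nu)/\alpha}(1+M),
\qquad C=C(T,\Theta).
\]
Choose $\lambda=\lambda(T,\Theta)$ with
$C\lambda^{(\alpha+\eta-\nu)/\alpha}\le\frac12$. Since $M$ is finite,
$M\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S5}

\subsection{Approximation of the coefficients}
Extend $a$ and $b$ to negative times by their values at time $0$. Let $\Psi_n$
be a standard space-time mollifier at scale $1/n$, and let $\pi_n$ be the
projection of $\R^d$ onto the closed ball of radius $n$. Set
\[
a^n:=\big((aa^*)*\Psi_n\big)^{1/2},\qquad b^n:=(\pi_n\circ b)*\Psi_n .
\]
The map $\pi_n$ is $1$-Lipschitz. The square root is smooth on the compact
convex set of symmetric matrices between $\kappa_1^{-1}\mI$ and $\kappa_1\mI$.
Hence $(a^n,b^n)$ satisfies \eqref{smooth}, and it satisfies \eqref{Hb} and
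\eqref{Ha} with constants depending only on $\Theta$. So the results of
Sections \ref{S3} and \ref{S4} hold for it, uniformly in $n$.

Denote the associated objects by $\kappa^n$, $\sL^n$ and $P^n$. Recall that
$\kappa$ is a function of $aa^*$. By Lebesgue's differentiation theorem and
equicontinuity in space, for every $R>0$ and almost every $r$,
\begin{equation}\label{en}
e_n(r,R):=\sup_{|x|\le R,\ z\ne0}
\big(|b^n-b|(r,x)+|\kappa^n-\kappa|(r,x,z)\big)\longrightarrow0 .
\end{equation}
Moreover $e_n(r,R)\lesssim1+R$.

\begin{lemma}\label{Lconv}
For $0\le f\in C_b^\infty(\R^d)$, $0\le s<t\le T$ and $x\in\R^d$, we have
$P^n_{s,t}f(x)\to P_{s,t}f(x)$.
\end{lemma}

\begin{proof}
Let $u_n(r)=P^n_{r,t}f$ and $X=X_{s,\cdot}(x)$. Fix $t'\in(s,t)$ and $R>|x|$,
and let $\varsigma$ be the first time at which $|X|>R$. By
Lemma \ref{Lsmooth}, $(\partial_r+\sL_r)u_n=(\sL_r-\sL^n_r)u_n$. By \eqref{G2},
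this is at most $C'e_n(r,R)$ in absolute value on
$[s,t']\times\{|\cdot|\le R\}$, with $C'$ independent of $n$. So \eqref{Ito} and
\eqref{en} give
\[
u_n(s,x)-\E u_n(t'\wedge\varsigma,X_{t'\wedge\varsigma})\longrightarrow0 .
\]
On $\{\varsigma>t\}$, compare $u_n(t',X_{t'})$ with $f(X_{t'})$ by \eqref{init}.
We obtain
\begin{align*}
\limsup_n|u_n(s,x)-\E f(X_t)|
&\le C\|f\|_{C_b^1}(1+R)(t-t')^{\gamma_0/\alpha}\\
&\quad+\E|f(X_{t'})-f(X_t)|+\|f\|_\infty\mP(\varsigma\le t).
\end{align*}
Let $t'\uparrow t$, noting that $X_{t-}=X_t$ almost surely, and then let
$R\to\infty$.
\end{proof}

\subsection{Passage to the limit}
Fix $t\le T$. Call $u:[0,t)\times\R^d\to\R_+$ a \emph{good solution} for $\sL$
if it is differentiable in $x$, satisfies \eqref{G1} and \eqref{G2} with the
constants common to all the pairs $(a^n,b^n)$, and
\begin{equation}\label{int}
u(s,x)=u(t',x)+\int_s^{t'}\sL_ru(r,x)\dif r,\qquad0\le s<t'<t,\ x\in\R^d.
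\end{equation}

\begin{lemma}\label{Lclosed}
Let $u_n$ be good solutions for $\sL^n$ which are uniformly bounded on
$[0,t']\times\R^d$ for each $t'<t$. If $u_n\to u$ pointwise, then $u$ is a good
solution for $\sL$. The same is true if the $u_n$ are good solutions for $\sL$.
\end{lemma}

\begin{proof}
Fix $(s,x)$. By \eqref{G2} the sequence $\nabla u_n(s,x)$ is bounded. By
\eqref{G1}, each of its limit points $D$ satisfies
\[
|u(s,x+z)-u(s,x)-z\cdot D|\le C(|z|/\ell)^\nu u(s,x),\qquad|z|\le\ell .
\]
Since $\nu>1$, it follows that $u(s)$ is differentiable at $x$, that
$\nabla u_n(s,x)\to\nabla u(s,x)$, and that $u$ satisfies \eqref{G1}.

The differences $\delta^{(2)}_{u_n(s)}(x;z)$ converge for each $z$, and they are
dominated by a multiple of $1\wedge|z|^\nu$. Since $\nu>\alpha$, we get
$|\cD(u_n-u)(s)|(x)\to0$. So $u$ satisfies \eqref{G2}. These two convergences
and \eqref{en} show that $\sL^n_ru_n(r,x)$ and $\sL_ru_n(r,x)$ tend to
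$\sL_ru(r,x)$ for almost every $r$. By \eqref{G2} they are uniformly bounded for
$r\le t'$. Hence \eqref{int} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Theorem \ref{Ttwo} provides the density $p$, its continuity in $y$, and (i).
The weak convergence to the Dirac mass follows from \eqref{init}.

Fix $(t,y)$, and let $f_\eps:=g_\eps(\cdot-y)\in C_b^\infty(\R^d)$. By
Lemma \ref{Lsmooth} and Theorem \ref{Tgrad}, $P^n_{s,t}f_\eps(x)$ is a good
solution for $\sL^n$, and it is bounded by $\|f_\eps\|_\infty$. By
Lemmas \ref{Lconv} and \ref{Lclosed}, $P_{s,t}f_\eps(x)$ is a good solution for
$\sL$. By Theorem \ref{Ttwo}, it is at most $C(t-s)^{-d/\alpha}$ and tends to
$p(s,x,t,y)$ as $\eps\to0$. A second application of Lemma \ref{Lclosed} shows
that $p(\cdot,\cdot,t,y)$ is a good solution for $\sL$.

Now \eqref{int} gives \eqref{Kolm}, and \eqref{G2} reads
\[
(t-s)^{1/\alpha}|\nabla_xp(s,x,t,y)|+(t-s)|\cD p(s,\cdot,t,y)|(x)
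\lesssim p(s,x,t,y).
\]
This is (iii), and together with (i) it gives (ii). It also shows that $p$ is
Lipschitz in $x$, uniformly in $y$. Being continuous in $y$, it is jointly
continuous in $(x,y)$. Since $T$ was arbitrary, the theorem is proved.
\end{proof}

\end{document}
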